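\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\numberwithin{equation}{section}

\title[Robust transitivity with conjugate points]{Robustly transitive geodesic flows with conjugate points: a proof from the sphere at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Jesus, Pi\~neyr\'ua and Roma\~na recently found a $C^2$-open set of metrics that have conjugate points and a transitive geodesic flow. We give a short proof of their theorem. The example is given by one formula, and transitivity follows from comparison geometry and one differential inequality. The only result from dynamics that is needed is the transitivity of geodesic flows in negative curvature.
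\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $(M,g)$ be a closed Riemannian manifold and let $\gamma_v$ be the geodesic with initial velocity $v$. The geodesic flow $\psi^t(v)=\gamma_v'(t)$ on $T^1M$ is \emph{topologically transitive} if for all nonempty open sets $U,V$ there is $t>0$ with $\psi^t(U)\cap V\neq\emptyset$. Equivalently, some forward orbit is dense.

In negative curvature the flow is Anosov, and so it is transitive for all nearby metrics \cite{An}. Anosov metrics, however, never have conjugate points \cite{Kl}. This suggests the following question.

\begin{question}
Can transitivity and conjugate points hold together on an open set of metrics?
\end{question}

Carneiro and Pujals \cite{CP1} deformed locally symmetric metrics to obtain geodesic flows that are partially hyperbolic but not Anosov. De Jesus, Pi\~neyr\'ua and Roma\~na refined that construction in \cite{JPR1} and then answered the question in \cite{JPR2}. The purpose of this note is to give a simpler proof of their main theorem.

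\begin{theoalph}[{\cite[Theorem A]{JPR2}}]\label{A}
On some closed manifold $M$ there is a nonempty $C^2$-open set of Riemannian metrics, each of which has conjugate points and a topologically transitive geodesic flow.
\end{theoalph}

We show that $M$ can be a suitable finite cover of any closed locally symmetric manifold of nonconstant negative curvature, for instance of a complex hyperbolic surface. (The construction in \cite{JPR2} does not require a cover.)

The proof in \cite{JPR2} is the only earlier one we know. It starts from the nonpositively curved, partially hyperbolic, non-Anosov metric of \cite{JPR1}. It then uses Ruggiero's local product structure and topological stability for expansive geodesic flows, the openness of the SH-Saddle property \cite{Pi}, and a theorem on stable values of maps with small fibers. The conjugate points come from Ruggiero's characterization of Anosov metrics \cite{Ru1}.

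Our proof uses none of these results. We compare $g$ with a fixed metric $g_0$ of curvature at most $-1$ on the universal cover $X$. We call $g$ \emph{straight} if each $g$-geodesic ray follows a $g_0$-ray, so that it has an endpoint at infinity. We call $g$ \emph{spreading} if, moreover, no open set of directions at a point has a single endpoint (see Definition \ref{def}). The criterion we use is the following.

\begin{theoalph}\label{B}
For every $\rho>0$ there is $R>0$ with the following property. Let $(M,g_0)$ be closed with curvature at most $-1$, and let $o\in M$ have injectivity radius larger than $R$. Suppose that $g$ is straight and spreading, and that outside the ball $B(o,\rho)$ it agrees with some negatively curved metric on $M$. Then the geodesic flow of $g$ is topologically transitive.
\end{theoalph}

\subsection{Strategy of the proofs}
Call a unit vector of $(X,g)$ \emph{solitary} if no other unit vector at the same point has the same endpoint. The first two steps prove Theorem \ref{B}, and the last two provide the example.

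\begin{itemize}
\item[\textbf{Step 1}:] By spreading, the endpoints of an open set of vectors contain a nonconstant path. Some point of this path is reached by a ray that eventually avoids the lifts of $B(o,\rho)$. Along such a ray the curvature is negative, so the corresponding vector eventually becomes solitary.
\item[\textbf{Step 2}:] Given solitary vectors $v$ at $p$ and $w$ at $q$, we join $p$ to distant translates of $q$ by the Hopf--Rinow theorem. For suitable translates these geodesics must start near $v$ and end near $-w$.
\item[\textbf{Step 3}:] For a locally symmetric $g_0$ the Jacobi equation is $y''=Dy$, where $D$ has eigenvalues $4$ and $1$. Half of the gap between them is $3/2$, and spreading survives perturbations of $D$ of size $1.4$.
\item[\textbf{Step 4}:] A perturbation of size $5/4$ turns the eigenvalue $1$ into $-1/4$, and so creates conjugate points. An oscillating conformal factor produces it.
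\end{itemize}

Several ideas are borrowed. Exploiting the gap of a symmetric space is the idea of \cite{CP1}, and conformal deformations are used in \cite{Ru1,JPR1}. The nested intervals of Step 1 go back to Ma\~n\'e \cite{Ma}. They appear as the keepaway lemma in \cite{HHU}, are applied to strong unstable leaves in \cite{JPR2}, and have relatives for rays in negative curvature in \cite{Sc,PP}. Step 2 adapts Eberlein's duality argument for manifolds without conjugate points \cite{Eb1}. Step 3 uses a quadratic form in the manner of Lewowicz \cite{Le}. Our form is a variant of the one in \cite{CP2}, and the half-gap threshold is familiar from inertial manifolds \cite{Mi}.

\subsection{Organization of the paper}
Section \ref{s2} lists standard facts. Section \ref{s3} gives an open set of straight and spreading metrics. Theorem \ref{B} is proved in Section \ref{s4} and Theorem \ref{A} in Section \ref{s5}. Section \ref{s6}, which is not needed for either theorem, treats partial hyperbolicity and the abstract criterion of \cite{JPR2}.

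\section{Preliminaries}\label{s2}

\subsection{Negative curvature}
Let $M=\Gamma\backslash X$ be a closed manifold with a smooth metric $g_0$ of curvature at most $-1$. Distances, balls, angles, rays and covariant derivatives refer to $g_0$ unless we say otherwise. The symbols $T^1$, $\gamma_v$ and $\psi^t$ refer to a second metric $g$ on $M$, of class at least $C^2$. We write $[p,\xi)$ for the ray from $p\in X$ to a point $\xi$ of the sphere at infinity $\partial X$. We use the following classical facts (see for example \cite{Ba,BH}).

\begin{itemize}
\item[(N1)] The map $\exp_p^{-1}$ and the radial projection onto a closed ball are $1$-Lipschitz. The distance between two rays with the same endpoint is nonincreasing. This holds in every Hadamard manifold.
\item[(N2)] If $c,\bar c$ are rays from one point, then $\sinh\big(\frac12d(c(t),\bar c(t))\big)/\sinh t$ is nondecreasing in $t$.
\item[(N3)] If $r$ is the distance to a point, then $\Hess\cosh r\ge(\cosh r)g_0$. If $f$ is the distance to a complete geodesic, then $\Hess\sinh f\ge(\sinh f)g_0$ where $f>0$.
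\item[(N4)] For $p,q\in X$ and $\xi,\eta\in\partial X$ there are $a_k\in\Gamma$ with $a_kq\to\xi$ and $a_k^{-1}p\to\eta$.
\end{itemize}

The last fact is Eberlein's duality condition, and it follows from the transitivity of the flow of $g_0$. Indeed, a dense forward orbit contains longer and longer pieces that start closer and closer to the direction of $[p,\xi)$ and end closer and closer to the opposite of the direction of $[q,\eta)$. Lifted so as to start near $p$, they end near the required points $a_kq$.

\subsection{Locally symmetric metrics}\label{sym}
Suppose now that $g_0$ is locally symmetric with nonconstant negative curvature, scaled so that the curvatures fill $[-4,-1]$. Let $n=\dim M$. Along a geodesic $c$ in $X$ there is a parallel orthonormal normal frame $E_1,\dots,E_{n-1}$ in which the Jacobi equation reads
\[
y''=Dy,\qquad \R^{n-1}=A\oplus B,\qquad D|_A=4,\quad D|_B=1,
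\]
with $A$ and $B$ orthogonal and nonzero. In the complex hyperbolic case $A$ corresponds to the line spanned by $ic'$.

The map $(t,x)\mapsto\exp_{c(t)}\sum x^iE_i(t)$ is a global chart of $X$, in which $|x|$ is the distance to $c$. We call its images under isometries \emph{Fermi charts}. Isometries act transitively on unit vectors, so every ray is the positive $t$-axis of a Fermi chart. The coefficients of $g_0$ are the same in all Fermi charts, do not depend on $t$, and are Euclidean on the axis. Hence estimates on the tube $|x|\le1$ are uniform in $t$ and in the chart.

A graph $(t,x(t))$ is a reparametrized $g$-geodesic if and only if
\begin{equation}\label{graph}
x''=F_g(t,x,x'),\qquad F_g:=-\Gamma_g^x(V,V)+\Gamma_g^t(V,V)\,x',\qquad V=(1,x'),
\end{equation}
where $\Gamma^t_g$ and $\Gamma^x_g$ are the $t$- and $x$-components of the Christoffel symbols. For $g_0$ the linearization along the axis is the Jacobi equation. Thus $\partial_xF_{g_0}=D$ and $\partial_{x'}F_{g_0}=0$ at $x=x'=0$.

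For $g=e^{2u}g_0$ the Christoffel term $\Gamma_g(V,V)$ changes by $2\,du(V)V-|V|^2\nabla u$. The multiple of $V$ cancels in \eqref{graph}, and so
\begin{equation}\label{conf}
F_{e^{2u}g_0}=F_{g_0}+|V|^2\big((\nabla u)^x-(\nabla u)^t\,x'\big).
\end{equation}

\section{Spreading property}\label{s3}

\subsection{Straight metrics}

\begin{df}\label{def}
The metric $g$ is \emph{straight} if, for all $p\in X$ and $v\in T^1_pX$, we have $d(p,\gamma_v(t))\to\infty$ and $\gamma_v([0,\infty))$ lies within distance $1$ of a ray $[p,v^+)$. A straight metric is \emph{spreading} if, for every $p$, the map $v\mapsto v^+$ is nonconstant on each nonempty open subset of $T^1_pX$.
\end{df}

If $g$ is straight, (N1) gives
\begin{equation}\label{angle}
\angle_p(z,v^+)\le\arcsin\frac1{d(p,z)}\qquad\text{for } z\in\gamma_v([0,\infty)) \text{ with } d(p,z)>1.
\end{equation}
Therefore $v^+=\lim_{t\to\infty}\gamma_v(t)$, and $v^+$ is constant along orbits. Applying \eqref{angle} at a fixed large time to $v$ and to nearby vectors shows that $v\mapsto v^+$ is continuous on $T^1_pX$.

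For the rest of this section $g_0$ is as in Subsection \ref{sym}. The next lemma is a form of the classical fact that slowly turning curves follow geodesics in negative curvature.

\begin{lem}\label{straight}
Let $0<\varepsilon<1$. If $g$ is sufficiently $C^1$-close to $g_0$, then $g$ is straight. Moreover, for every $v\in T^1_pX$, in any Fermi chart along $[p,v^+)$ the curve $\gamma_v([0,\infty))$ is a graph $(t,x_v(t))$, $t\ge0$, with $|x_v|,|x_v'|\le\varepsilon$.
\end{lem}

\begin{proof}
Let $\gamma(s)$ be $\gamma_v$ parametrized by $g_0$-arclength. Its geodesic curvature is at most $\kappa$, the norm of the difference of the two Levi-Civita connections, and $\kappa$ is as small as we wish. For $r(s)=d(p,\gamma(s))$, (N3) gives
\[
(\cosh r)''\ge\cosh r-\kappa\sinh r\ge1-\kappa,
\]
so $r\to\infty$.

For large $T$ let $f(s)$ be the distance from $\gamma(s)$ to the complete geodesic through $p$ and $\gamma(T)$. At a positive maximum of $f$ on $[0,T]$, (N3) gives $0\ge\sinh f-\kappa\cosh f$. So $f\le\kappa':=\operatorname{artanh}\kappa$ on $[0,T]$. Letting $T\to\infty$ along a subsequence, we find a geodesic through $p$ whose closed $\kappa'$-neighborhood contains $\gamma([0,\infty))$.

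In a Fermi chart along this geodesic we have $|x|\le\kappa'$ on $\gamma$, and $|d^2x/ds^2|\le C$ for a uniform $C$. Taylor's formula gives $|dx/ds|\le2\kappa'/h+Ch/2$ for all $h>0$, so $|dx/ds|\le2\sqrt{C\kappa'}$. For small $\kappa$ this forces $|dt/ds|\ge1/2$. Orienting the axis so that $dt/ds>0$, we obtain the required graph.
\end{proof}

\subsection{An open set of spreading metrics}
The following lemma is where the gap between $4$ and $1$ is used.

\begin{lem}\label{ode}
Let $y:[0,\infty)\to A\oplus B$ be of class $C^2$, with $y(0)=0$ and $0\ne y'(0)\in A$. If
\[
|y''-Dy|\le1.4\,|y|+0.01\,|y'|,
\]
then $|y|+|y'|$ is unbounded.
\end{lem}

\begin{proof}
Write $D=\lambda^2+\frac32S$, where $\lambda=\sqrt{5/2}$, $S|_A=1$ and $S|_B=-1$. Put
\[
f=y''-Dy,\qquad h=\tfrac32Sy+f,\qquad q=y'-\lambda y,\qquad Q=3\langle Sy,y'\rangle-|q_B|^2,
\]
where subscripts denote components. Since $y''=\lambda^2y+h$ and $q'=h-\lambda q$,
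\begin{align}
Q'-2\lambda Q&=3\langle Sq,q\rangle+3\langle Sy,h\rangle+4\lambda|q_B|^2-2\langle q_B,h\rangle\notag\\
&\ge3|q_A|^2+(4\lambda-4)|q_B|^2+3\langle Sy,h\rangle-|h|^2\notag\\
&\ge2|q|^2+\tfrac94|y|^2-|f|^2.\label{Q}
\end{align}
By hypothesis $|f|\le1.42|y|+0.01|q|$, so $|f|^2\le2.1|y|^2+|q|^2$. Hence $Q'-2\lambda Q\ge|q|^2$. The function $e^{-2\lambda t}Q$ is therefore nondecreasing. At $t=0$ it vanishes and has positive derivative. It follows that $Q\to\infty$.
\end{proof}

\begin{prop}\label{open}
There is $\beta>0$ such that, if $u\in C^\infty(M)$ satisfies $|u|+|\nabla u|\le\beta$ and $\|\Hess u\|\le1.3$ in operator norm, then every metric in some $C^2$-neighborhood of $e^{2u}g_0$ is straight and spreading.
\end{prop}

\begin{proof}
Differentiate \eqref{conf} on the region $|x|,|x'|\le\varepsilon$ of a Fermi chart. There the coordinates are orthonormal up to $O(\varepsilon)$, we have $|V|^2=1+O(\varepsilon)$, and the coordinate derivative of $\nabla u$ is $\Hess u+O(\beta)$. So for $g=e^{2u}g_0$,
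\[
\|\partial_xF_g-D\|\le1.3+C(\varepsilon+\beta),\qquad\|\partial_{x'}F_g\|\le C(\varepsilon+\beta),
\]
where $C$ depends only on $X$. Fix $\varepsilon$ and then $\beta$ so that $C(\varepsilon+\beta)<0.01$ and Lemma \ref{straight} applies to all metrics near $e^{2u}g_0$. The first derivatives of $F_g$ are smooth functions of $x'$ and of the $2$-jet of $g$. Hence every $g$ that is $C^2$-close to $e^{2u}g_0$ is straight and satisfies, in all Fermi charts,
\begin{equation}\label{lip}
\|\partial_xF_g-D\|\le1.4,\qquad\|\partial_{x'}F_g\|\le0.01\qquad\text{for }|x|,|x'|\le\varepsilon.
\end{equation}

Suppose that $v^+=\xi$ for all $v$ in a nonempty open set $W\subset T^1_pX$. In one Fermi chart along $[p,\xi)$, the corresponding geodesics are graphs $x_v$ with $x_v(0)=0$. The slopes $x_v'(0)$ fill an open subset of $\R^{n-1}$, so we can choose $v,w\in W$ with $0\neq x_v'(0)-x_w'(0)\in A$. By \eqref{graph}, \eqref{lip} and the mean value inequality, $y=x_v-x_w$ satisfies the hypotheses of Lemma \ref{ode}. But $|y|+|y'|\le4\varepsilon$, a contradiction.
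\end{proof}

\section{Transitivity criterion}\label{s4}
In this section $g_0$ is any metric of curvature at most $-1$.

\subsection{Avoiding obstacles}

\begin{lem}\label{avoid}
For every $r>0$ there is $R_0=R_0(r)$ with the following property. Consider a family of subsets of $X$, called obstacles, of diameter at most $r$ and at mutual distance larger than $R_0$. Then every nonconstant continuous family $(c_s)_{s\in[0,1]}$ of rays from a point contains a ray that meets no obstacle after some time.
\end{lem}

\begin{proof}
Choose $T$ with $e^T\sinh(r/2)\ge\sinh(2r)$. By (N2), two of the rays that are at least $r$ apart at time $t$ are at least $4r$ apart at time $t+T$. Put $R_0=8r+2T$.

Call $[a,b]\subset[0,1]$ \emph{wide at time $t$} if the function $f(s)=d(c_a(t),c_s(t))$ satisfies $f\le f(b)=4r$ on $[a,b]$. Distinct rays diverge, so some interval is wide at some time $t_0$. We claim that an interval wide at time $t$ contains an interval wide at time $t+T$ whose rays meet no obstacle during $[t,t+T]$.

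The set $\{c_s(\tau):s\in[a,b],\ \tau\in[t,t+T]\}$ has diameter at most $R_0$, so it meets at most one obstacle. Call $s$ bad if $c_s([t,t+T])$ meets that obstacle. Projecting radially onto the ball of radius $t$, we see that the points $c_s(t)$ with $s$ bad are within $r$ of each other. So are the corresponding values of $f$. Hence $[0,4r]$ contains a closed interval $I$ of length $r$ with no such value.

By continuity $f$ maps some $[a',b']\subset[a,b]$ onto $I$, endpoints to endpoints. No $s\in[a',b']$ is bad. The rays $c_{a'}$ and $c_{b'}$ are at least $r$ apart at time $t$, hence at least $4r$ apart at time $t+T$. Decreasing $b'$ if necessary proves the claim.

Applying the claim at the times $t_0+kT$ gives nested compact intervals. A common point gives the required ray.
\end{proof}

\subsection{Joining solitary vectors}
Recall that $v\in T^1_pX$ is solitary if it is the only $w\in T^1_pX$ with $w^+=v^+$. This property is $\Gamma$-invariant, so it makes sense in $T^1M$.

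\begin{lem}\label{join}
Let $g$ be straight. Suppose that for every nonempty open $U\subset T^1M$ there is $\tau\ge0$ such that $\psi^\tau(U)$ contains a solitary vector. Then $\psi^t$ is transitive.
\end{lem}

\begin{proof}
Given nonempty open sets $U$ and $V$, take solitary vectors in $\psi^\tau(U)$ and in $\psi^{\tau'}(-V)$. Lift them to $v\in T^1_pX$ and $w\in T^1_qX$. By (N4) there are $a_k\in\Gamma$ with $a_kq\to v^+$ and $a_k^{-1}p\to w^+$. By the Hopf--Rinow theorem some $g$-geodesic joins $p$ to $a_kq$. Let $v_k$ be its initial vector and $T_k$ its length.

By \eqref{angle} with $z=a_kq$, we have $v_k^+\to v^+$. By continuity every accumulation point of $(v_k)$ has endpoint $v^+$. As $v$ is solitary, $v_k\to v$. The geodesic with initial vector $w_k=-a_k^{-1}\psi^{T_k}(v_k)$ goes from $q$ to $a_k^{-1}p$, so the same argument gives $w_k\to w$.

For large $k$, therefore, $v_k$ projects into $\psi^\tau(U)$ and $\psi^{T_k}(v_k)$ projects into $-\psi^{\tau'}(-V)=\psi^{-\tau'}(V)$. Thus $\psi^{\tau+T_k+\tau'}(U)\cap V\ne\emptyset$.
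\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{B}]
Put $r=2\rho+6$ and $R=(R_0(r)+r)/2$. Then Lemma \ref{avoid} applies to the balls of radius $\rho+3$ about the lifts of $o$. We check the hypothesis of Lemma \ref{join}.

Let $U\subset T^1M$ be open and nonempty. Since $g$ is spreading, the preimage of $U$ in some sphere $T^1_pX$ contains a path $v_s$ along which $v_s^+$ is nonconstant. By Lemma \ref{avoid}, for some vector $v$ of this path a tail of $[p,v^+)$ stays at distance at least $\rho+3$ from the lifts of $o$. Take $\tau$ so large that $p'=\gamma_v(\tau)$ is within $1$ of this tail. By (N1), so is the whole ray $[p',v^+)$. We claim that $v'=\psi^\tau(v)$ is solitary.

Let $w\in T^1_{p'}X$ satisfy $w^+=v^+$. For positive times $\gamma_{v'}$ and $\gamma_w$ stay within $1$ of $[p',v^+)$, hence at distance at least $\rho+1$ from the lifts of $o$. So both are geodesic rays of the negatively curved metric $g'$ that agrees with $g$ there. For each $m>0$, each of them contains a point at distance $m$ from $p'$. These two points are within $2$ of the point of $[p',v^+)$ at distance $m$ from $p'$, hence within $4$ of each other. Since $g'$ and $g_0$ are bi-Lipschitz equivalent, letting $m\to\infty$ and applying (N1) to $g'$ gives $w=v'$.
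\end{proof}

\section{Proof of Theorem \ref{A}}\label{s5}

Let $R$ be given by Theorem \ref{B} for $\rho=5$. Take a closed manifold $\Gamma_0\backslash X$ as in Subsection \ref{sym}; these exist by \cite{Bo}. Fix a Fermi chart with origin $\tilde o$. Only finitely many nontrivial elements of $\Gamma_0$ move $\tilde o$ by at most $2R$. Finitely generated linear groups are residually finite \cite{Mal}, so some subgroup $\Gamma$ of finite index contains none of them. In $M=\Gamma\backslash X$ the image $o$ of $\tilde o$ has injectivity radius larger than $R$. As $R>5$, we may identify $B(o,5)$ with $B(\tilde o,5)$.

\subsection{Existence of conjugate points}
Let $\sigma$ be the segment $\{x=0,\ |t|\le4\}$. Choose a unit vector $b\in B$ and put $\ell=\langle x,b\rangle$, so that $\ell=0$ and $|d\ell|=1$ on $\sigma$. Let $\chi:M\to[0,1]$ be smooth, equal to $1$ near $\sigma$, and compactly supported in $B(o,5)\cap\{|d\ell|^2<1.02\}$. For small $\delta>0$ define
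\[
g_\delta=e^{2u}g_0,\qquad u=\tfrac54\,\delta^2\chi\cos(\ell/\delta).
\]
Then
\begin{equation}\label{hess}
|u|+|\nabla u|=O(\delta),\qquad\Hess u=-\tfrac54\,\chi\cos(\ell/\delta)\,d\ell\otimes d\ell+O(\delta).
\end{equation}

\begin{lem}\label{conj}
Every metric that is $C^2$-close to $g_\delta$ has conjugate points.
\end{lem}

\begin{proof}
On $\sigma$ we have $\nabla u=0$ and $\Hess u=-\frac54d\ell\otimes d\ell$. By \eqref{conf}, $\sigma$ is a $g_\delta$-geodesic, and the linearization of \eqref{graph} along it is
\[
y''=Dy-\tfrac54\langle y,b\rangle b.
\]
The solution $y=\cos(t/2)\,b$ vanishes at $t=\pm\pi$. So two interior points of $\sigma$ are conjugate, and $\sigma$ is not minimizing in $(X,g_\delta)$. For $g$ close to $g_\delta$, the $g$-geodesic with the same initial velocity and time interval has nearly the same length and endpoints. Hence it is not minimizing in $(X,g)$ either. If $g$ had no conjugate points, all geodesics of $(X,g)$ would be minimizing.
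\end{proof}

\subsection{Conclusion of the proof}
Since $\frac54\cdot1.02<1.3$, by \eqref{hess} we can fix $\delta$ so that $u$ satisfies the hypotheses of Proposition \ref{open}. Let $g$ be any metric in a small $C^2$-neighborhood of $g_\delta$. It has conjugate points by Lemma \ref{conj}, and it is straight and spreading by Proposition \ref{open}. Outside $B(o,5)$ it agrees with
\[
g'=g_0+(g-g_\delta),
\]
which is $C^2$-close to $g_0$ and hence negatively curved. By Theorem \ref{B}, the geodesic flow of $g$ is transitive. This proves Theorem \ref{A}.\qed

\section{Further comments and results}\label{s6}

\subsection{Partial hyperbolicity}
The examples of \cite{JPR2} are partially hyperbolic. So are ours, although we did not need this.

\begin{prop}
For small $\delta$, the geodesic flows of $g_\delta$ and of all $C^2$-close metrics are partially hyperbolic, with $\dim E^{ss}=\dim E^{uu}=\dim A$.
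\end{prop}

\begin{proof}
The curvature of $g_0$ splits each $v^\perp$ as $A\oplus B$. So the formula for $Q$ in Lemma \ref{ode} defines a quadratic form on the data $(J,J')$ of perpendicular $g_\delta$-Jacobi fields. It has split signature on $A\times A$ and is negative definite on $B\times B$.

Along $g_\delta$-geodesics the splitting has covariant derivative $O(\delta)$. The conformal change subtracts $\Hess u(v,v)+\Hess u(w,w)+O(\delta)$ from the curvature of the plane with orthonormal basis $v,w$. By \eqref{hess} this gives $|J''-DJ|\le1.3|J|$. Inequality \eqref{Q} then holds up to $O(\delta)(|J|^2+|J'|^2)$, so $Q'-2\lambda Q$ is positive definite.

A nondegenerate form of positive index $k<n-1$ whose derivative is positive on its null cone makes a geodesic flow partially hyperbolic, with strong bundles of dimension $k$ (\cite[Lemma 2.1]{CP2}; see also \cite{Wo}). Finally, partial hyperbolicity is an open condition.
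\end{proof}

\subsection{The criterion for expansive flows}
In \cite{JPR2}, Theorem \ref{A} is deduced from a different criterion \cite[Theorem B]{JPR2}. It states that a metric $g_1$ without conjugate points is robustly transitive if its flow is expansive, partially hyperbolic, and SH-Saddle of index $(d,d)$, where $d=n-1-\dim E^{uu}$. Lemma \ref{join} also shortens the route to that statement. Here, unlike in the proof of Theorem \ref{A}, we quote results of Ruggiero and Pi\~neyr\'ua without reproving them, as \cite{JPR2} does. We take $g_1$ smooth, as Ruggiero's theorems require.

Identify all unit tangent bundles by scaling, and use the Sasaki metric of $g_1$. Fix $C,\mu>0$. Call $v$ \emph{expanding} for $g$ if some $(n-1)$-dimensional subspace $E\subset T_vT^1M$ satisfies
\begin{equation}\label{exp}
\|D\psi^t\zeta\|\ge Ce^{\mu(t-s)}\|D\psi^s\zeta\|\qquad\text{for all }\zeta\in E,\ t\ge s\ge0.
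\end{equation}
Under the SH-Saddle hypothesis, \cite[Theorem 2.7 and its proof]{Pi} asserts the following for all $g$ near $g_1$, with constants independent of $g$. Every large strong unstable disk contains a point with a $d$-dimensional center subspace that is uniformly expanded along the forward orbit. Adding $E^{uu}$ to this subspace gives \eqref{exp} for suitable $C$ and $\mu$. Forward images of an open set contain such disks, so the criterion reduces to the next proposition.

\begin{prop}
Let $g_1$ be a smooth metric without conjugate points on a closed manifold, with expansive geodesic flow $\varphi^t$. Let $g$ be sufficiently $C^2$-close to $g_1$, in terms of $C$ and $\mu$. If the forward orbit of every nonempty open set contains an expanding vector, then the flow of $g$ is transitive.
\end{prop}

\begin{proof}
By \cite{Ru2,Ru3}, $\varphi^t$ is transitive, $(X,g_1)$ is a Gromov hyperbolic visibility manifold, and complete $g_1$-geodesics at finite Hausdorff distance coincide. In a visibility manifold the sphere at infinity is defined as usual, and distinct rays from a point diverge \cite{Eb1}.

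On segments of any fixed length, $g$-geodesics are uniformly close to $g_1$-geodesics. By the local-to-global principle and the Morse lemma \cite[Chapter 3]{CDP}, they are uniformly embedded quasi-geodesics. In particular $g$ is straight relative to $g_1$, with a uniform constant in place of $1$. The proof of Lemma \ref{join} applies, with visibility in place of \eqref{angle}. So it suffices to show that expanding vectors are solitary.

If this fails, there are $g_j\to g_1$, expanding vectors $v_j$, and vectors $w_j\ne v_j$ with the same base point and the same endpoint. Let $\varepsilon_j>0$ be the supremum over $t\ge0$ of the distance in $T^1X$ from $\psi_j^tw_j$ to the orbit of $v_j$. Any limit of translates of the two $g_j$-rays is a pair of $g_1$-rays from one point, or a pair of complete $g_1$-geodesics, with the same endpoints. The members of such a pair coincide, so $\varepsilon_j\to0$.

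Choose $t_j\ge0$ at which the distance exceeds $\varepsilon_j/2$, and let $\psi_j^{s_j}v_j$ be a nearest point of the orbit. After translating by $\Gamma$ and passing to a subsequence, these points converge, $t_j\to t_*\in[0,\infty]$, and in a chart
\[
(\psi_j^{t_j}w_j-\psi_j^{s_j}v_j)/\varepsilon_j\to\zeta\ne0,
\]
with $\zeta$ orthogonal to the flow. The flows converge in $C^1$, so the same quotient taken $t$ units of time later tends to $D\varphi^t\zeta=(J(t),J'(t))$. Here $J$ is a nonzero perpendicular Jacobi field of $g_1$. By the definition of $\varepsilon_j$, we have $\|D\varphi^t\zeta\|\le1$ for all $t>-t_*$.

Suppose $t_*<\infty$. Since $v_j$ and $w_j$ have the same base point, $J(-t_*)$ is tangent to the geodesic, hence zero. But without conjugate points a nonzero Jacobi field with a zero is unbounded in forward time \cite[Proposition 2.9]{Eb2}, a contradiction.

Suppose $t_*=\infty$. Then $s_j\to\infty$. If $E_j$ is the subspace attached to $v_j$, a limit $E$ of the spaces $D\psi_j^{s_j}E_j$ satisfies \eqref{exp} for $\varphi$ and all real $s\le t$. Vectors of $E$ tend to zero in the past, so $E$ is a Lagrangian subspace of the contact distribution. As $\zeta$ has a bounded orbit, it is symplectically orthogonal to $E$. Hence $\zeta\in E$, and by \eqref{exp} its forward orbit is unbounded. This is again a contradiction.
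\end{proof}

\end{document}
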